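\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\one}{\mathbf{1}}

\title{On the Galois groups of the Kaneko--Zagier polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaneko and Zagier lifted the supersingular polynomials to characteristic zero by solving a modular differential equation of second order. Mahlburg and Ono conjectured that in every weight the resulting polynomial is irreducible over $\BQ$ and has the full symmetric group as its Galois group. We prove this conjecture. The main step is an explicit lower bound for the degree of a root, which comes from playing two estimates for its height against each other.
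\end{abstract}

\setcounter{section}{-1}

\section{Introduction}
\subsection{State of the art}
Let $E_2,E_4,E_6$ be the Eisenstein series with constant term $1$, let $\Delta=(E_4^3-E_6^2)/1728$ and let $j=E_4^3/\Delta$. Consider an even weight $k\not\equiv 2 \pmod 3$ and write
\[ k=12n+4\delta+6\epsilon,\qquad \delta,\epsilon\in\{0,1\}. \]
We always assume $n\geq 1$. Kaneko and Zagier \cite{KZ} showed that the differential equation
\[ \vartheta_{k+2}\vartheta_k F=\frac{k(k+2)}{144}E_4F,\qquad \vartheta_k=q\frac{d}{dq}-\frac{k}{12}E_2, \]
has a unique solution $F_k=1+O(q)$ which is a modular form of weight $k$ for $\mathrm{SL}_2(\BZ)$. The {\em Kaneko--Zagier polynomial} is the monic polynomial $\Ft_k\in\BQ[j]$ of degree $n$ given by
\[ F_k=\Delta^nE_4^{\delta}E_6^{\epsilon}\,\Ft_k(j). \]
If $p=k+1$ is prime, the roots of $\Ft_k$ modulo $p$ are the supersingular $j$-invariants different from $0$ and $1728$. In particular, $\Ft_k$ then splits completely over $\BF_{p^2}$. In 2004, Mahlburg and Ono predicted the opposite behaviour over $\BQ$.

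\begin{conj}[{Mahlburg--Ono, \cite{MO}}]\label{conj:MO}
For every $k$ the polynomial $\Ft_k$ is irreducible over $\BQ$, and its Galois group is the symmetric group $S_n$.
\end{conj}

Mahlburg and Ono proved irreducibility for several infinite families of weights, and determined the Galois group in some of them. They also checked the following by computer.

\begin{thm}[{Mahlburg--Ono, \cite{MO}}]\label{thm:MO}
The polynomial $\Ft_k$ is irreducible for $k\leq 2500$.
\end{thm}

Further families were found by Cullinan and Hajir \cite{CH} and by Cullinan and Gajek-Leonard \cite{CG}. These works use Eisenstein's criterion and Newton polygons. Hence they apply when $n$, or a linear expression in $n$, has a special shape, for example when it is a prime power.

The $\Ft_k$ are Jacobi polynomials, and the difficulty for general $n$ is familiar from Stieltjes' question on the irreducibility of Legendre polynomials, see \cite{Wahab}. Newton polygons at large primes produce an irreducible factor of degree close to $n$. However, they do not rule out a complementary factor of small degree.

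\subsection{The main result}
\begin{thm}\label{thm:main}
Conjecture~\ref{conj:MO} holds in all weights.
\end{thm}

For $n<200$ we take the irreducibility from Theorem~\ref{thm:MO}. This is the only machine computation that we use. The irreducibility for $n\geq 200$ and the determination of the Galois group for all $n$ are proven below.

Call a point of the upper half-plane {\em elliptic} if its $j$-invariant is $0$ or $1728$.

\begin{cor}\label{cor:zeros}
The non-elliptic zeros of $F_k$ are transcendental. Two forms $F_k$ and $F_{k'}$ with $k\neq k'$ have no non-elliptic zero in common.
\end{cor}

\subsection{Factors of small degree}
The ingredient which Newton polygons do not provide is the following.

\begin{thm}\label{thm:small}
For $n\geq 200$, every root of $\Ft_k$ has degree greater than $\frac{n}{10}-11$ over $\BQ$.
\end{thm}

The proof is global. To a root $1728x$ we attach a height $h$, which measures the denominator of $x$, but is normalized at the primes $2$ and $3$ by the discs
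\[ |x|_2\leq 1/4,\qquad |x-1|_3\leq 3^{-3/2}. \]
All conjugates of $x$ lie in the interval $(0,1)$, and this forces $h>2.21$. On the other hand, a classical identity for orthogonal polynomials bounds the derivative of $\Ft_k$ at the root from below, at every place. If $x$ has small degree, then these bounds and the product formula give roughly $h<1.9$.

The identity in question is the determinant relation for Pad\'e approximants. Combining such a relation with the product formula is an idea from the theory of $G$-functions of Siegel and Bombieri \cite{Bombieri}, and our $p$-adic estimates have the shape of the bounds of Dwork and Robba \cite{DR}. The lower bound for $h$ is an instance of Fekete's capacity argument. We give direct proofs of everything we need from these theories. The rest of the proof of Theorem~\ref{thm:main} follows Schur's method of finding cycles in inertia groups, as do \cite{MO,CH}.

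\subsection{Plan of the paper}
Section~\ref{sec:background} collects facts on Jacobi polynomials, primes and permutation groups. Theorem~\ref{thm:small} is proven in Section~\ref{sec:small}. In Section~\ref{sec:galois} we deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:zeros}. Three short tables of primes and cycle lengths are given in the appendix.

\section{Background}\label{sec:background}
\subsection{Jacobi polynomials}
Set
\[ \alpha=\frac{2\delta-1}{3},\qquad \beta=\frac{2\epsilon-1}{2},\qquad \gamma=\alpha+\beta+1=\frac{s}{6}. \]
Then $s\in\{1,5,7,11\}$ and $k+1=12n+s$. Let $(y)_i=y(y+1)\cdots(y+i-1)$. By \cite[\S 8]{KZ}, the polynomial $\Ft_k(1728t)$ is a non-zero multiple of the Jacobi polynomial $P_n^{(\alpha,\beta)}(1-2t)$, and hence of
\begin{equation}\label{P}
P(t)=\sum_{i=0}^n c_it^i,\qquad c_i=\frac{(-n)_i(n+\gamma)_i}{i!\,(\alpha+1)_i}.
\end{equation}
From now on we work with $P$. The following facts are standard, see \cite[Ch.~IV]{Szego}. We have the differential equation
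\begin{equation}\label{ODE}
t(1-t)P''+\big(\alpha+1-(\gamma+1)t\big)P'+n(n+\gamma)P=0
\end{equation}
and the expansion
\begin{equation}\label{at1}
P(t)=P(1)\sum_{i=0}^n\frac{(-n)_i(n+\gamma)_i}{i!\,(\beta+1)_i}(1-t)^i,\qquad P(1)=(-1)^n\frac{(\beta+1)_n}{(\alpha+1)_n}.
\end{equation}
Let $\mu$ be the multiple of the measure $t^{\alpha}(1-t)^{\beta}dt$ on $[0,1]$ which has total mass $1/\gamma$. Its moments are
\begin{equation}\label{moments}
\int t^i\,d\mu=\frac{(\alpha+1)_i}{(\gamma)_{i+1}},\qquad \int(1-t)^i\,d\mu=\frac{(\beta+1)_i}{(\gamma)_{i+1}}.
\end{equation}
They are rational, so $\int(-)\,d\mu$ makes sense for polynomials over any field of characteristic zero. The roots of $P$ are simple and lie in $(0,1)$. Moreover, $P$ is orthogonal to all polynomials of degree $<n$, and
\begin{equation}\label{norm}
(2n+\gamma)\int P^2\,d\mu=(-1)^nP(1)\frac{n!}{(\gamma)_n}.
\end{equation}

The next lemma is a form of the classical formula for the Christoffel numbers.

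\begin{lemma}\label{lemma:identity}
Let $x$ be a root of $P$, and define
\[ L(t)=\frac{P(t)}{t-x},\qquad \Omega=\frac{x(1-x)P'(x)}{(-1)^nP(1)}. \]
Then for every polynomial $R$ of degree $\leq n$ we have
\[ \int RL\,d\mu=R(x)\int L\,d\mu,\qquad\text{and}\qquad \Omega\int L\,d\mu=\frac{n!}{(\gamma)_n}. \]
\end{lemma}
\begin{proof}
The first formula holds because $P$ is orthogonal to $(R(t)-R(x))/(t-x)$. For the second, let $\mathcal{D}u=t(1-t)u'+(\alpha+1-(\gamma+1)t)u$. Integration by parts gives $\int\mathcal{D}u\,d\mu=0$ for every polynomial $u$. Taking $u=PL$ we get
\[ \int t(1-t)P'L\,d\mu+\int P\cdot\mathcal{D}L\,d\mu=0. \]
The polynomial $\mathcal{D}L$ has degree $n$ and leading coefficient $-(n+\gamma)c_n$. Further, we can write $t(1-t)P'=x(1-x)P'(x)+(t-x)U$, where $U$ has degree $n$ and leading coefficient $-nc_n$. By orthogonality it follows that
\[ x(1-x)P'(x)\int L\,d\mu=(2n+\gamma)\int P^2\,d\mu. \]
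Now apply \eqref{norm}.
\end{proof}

\begin{lemma}\label{lemma:multiplicity}
Let $p\geq 5$, and let $\overline{P}\in\BF_p[t]$ be the reduction of a multiple of $P$ which is primitive in $\BZ_p[t]$. A multiple root $\xi\neq 0,1$ of $\overline{P}$ has multiplicity at least $p$.
\end{lemma}
\begin{proof}
Let $e\geq 2$ be the multiplicity. The coefficient of $(t-\xi)^{e-2}$ in the reduction of \eqref{ODE} shows that $e(e-1)\equiv 0\pmod p$.
\end{proof}

\subsection{Prime numbers}
Let $\theta$ and $\psi$ be the Chebyshev functions, and let $\theta(y;N,a)$ be the sum of $\log p$ over all primes $p\leq y$ with $p\equiv a\pmod N$. We use three explicit results.
\begin{itemize}[itemsep=0pt]
\item Rosser and Schoenfeld \cite[Thms.~9 and 13, (3.16)]{RS} proved
\begin{equation}\label{RS}
\theta(y)<1.01624\,y,\qquad \psi(y)-\theta(y)<1.4262\sqrt{y},\qquad \theta(y)>y\Big(1-\frac{1}{\log y}\Big),
\end{equation}
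the first two for $y>0$ and the last for $y\geq 41$.
\item For $N\in\{3,9,12,15,21,33\}$, $\gcd(a,N)=1$ and $y\geq 1$, the results of Ramar\'e and Rumely \cite[Thms.~1 and 2]{RR} give
\begin{equation}\label{RR}
\Big|\theta(y;N,a)-\frac{y}{\varphi(N)}\Big|\leq\max\big(2.072\sqrt{y},\ 0.012\,y\big).
\end{equation}
\item By the Brun--Titchmarsh inequality of Montgomery and Vaughan \cite[Thm.~2]{MV}, an interval of length $y>N$ contains at most $2y/(\varphi(N)\log(y/N))$ primes in a given invertible class modulo $N$.
\end{itemize}

\subsection{Permutation groups}
\begin{lemma}\label{lemma:group}
Let $G\subset S_n$ be transitive, and let $C$ be the set of all $c\geq 2$ such that $G$ contains a $c$-cycle. Assume that
\begin{enumerate}[itemsep=0pt]
\item[(a)] for every divisor $1<d<n$ of $n$ there is $c\in C$ with $c>d$ and $d\nmid c$,
\item[(b)] some $c\in C$ satisfies $c\leq\max(3,n-3)$,
\item[(c)] some $c\in C$ is even.
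\end{enumerate}
Then $G=S_n$.
\end{lemma}
\begin{proof}
Suppose that $G$ preserves a system of blocks of size $d$, and let $\sigma\in G$ be a cycle of length $c>d$. A block which contains a fixed point of $\sigma$ is $\sigma$-stable, so it cannot meet the support of $\sigma$. Hence the support is a union of blocks, and $d\mid c$. So (a) shows that $G$ is primitive. A primitive group contains $A_n$ if it contains a transposition or a $3$-cycle (Jordan), or a non-trivial cycle with at least three fixed points (Jones \cite[Cor.~1.3]{Jones}). Thus $A_n\subset G$ by (b), and (c) provides an odd permutation.
\end{proof}

\section{Factors of small degree}\label{sec:small}
In this section we prove Theorem~\ref{thm:small}. Throughout we assume that $n\geq 200$ and that $x$ is a root of $P$ of degree
\[ m=[\BQ(x):\BQ]\leq\frac{n}{10}-11. \]
We will contradict the product formula for the non-zero number $\Omega\in\BQ(x)$ of Lemma~\ref{lemma:identity}.

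\subsection{The height}
For a prime $p$ we normalize $|p|_p=1/p$ and $v_p(p)=1$. For $p\leq\infty$ we write $\langle-\rangle_p$ for the average over the $m$ embeddings $\BQ(x)\to\overline{\BQ}_p$. The product formula reads
\[ \sum_{p\leq\infty}\langle\log|y|_p\rangle_p=0,\qquad y\in\BQ(x)^{\times}. \]
Define centers and radii by
\[ (z_2,\rho_2)=(0,1/4),\qquad (z_3,\rho_3)=(1,3^{-3/2}),\qquad (z_p,\rho_p)=(0,1)\ \text{ for }p\geq 5. \]
Given an embedding into $\overline{\BQ}_p$, let
\[ g_p=\log^{+}\frac{|x-z_p|_p}{\rho_p},\qquad f_p=\log^{+}\frac{1}{|x(1-x)|_p}, \]
where $\log^+=\max(\log,0)$. We set
\[ h=\sum_{p<\infty}\langle g_p\rangle_p,\qquad f=\sum_{5\leq p<\infty}\langle f_p\rangle_p. \]
The ramification indices of $\BQ(x)$ are at most $m$. Hence for $p\geq 5$ we have
\begin{equation}\label{gap}
g_p>0\ \Rightarrow\ \log p\leq mg_p,\qquad\qquad f_p>0\ \Rightarrow\ \log p\leq mf_p.
\end{equation}

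\begin{lemma}\label{lemma:height}
We have $\langle\log x(1-x)\rangle_{\infty}\geq\log(12\sqrt3)+f-2h$. In particular,
\[ h\geq 2.21+f/2. \]
\end{lemma}
\begin{proof}
For $p\geq 5$ we have $\log|x(1-x)|_p=2g_p-f_p$, and for $p=2,3$ we have $\log|x(1-x)|_p\leq 2g_p+\log\rho_p$. The product formula gives the first claim. The second follows from $x(1-x)\leq 1/4$ at the real places and $\log(48\sqrt3)>4.42$.
\end{proof}

All estimates at finite places start from the next lemma. Fix an embedding into $\overline{\BQ}_p$, and consider the Gauss norm and the largest normalized moment,
\[ \Big\|\sum_i u_i(t-z_p)^i\Big\|=\max_i|u_i|_p\rho_p^i,\qquad M_d=\max_{0\leq i\leq d}\ \rho_p^{-i}\Big|\int(t-z_p)^i\,d\mu\Big|_p. \]

\begin{lemma}\label{lemma:basic}
Let $d=n-1$ if $g_p=0$, and $d=2n-1$ if $g_p>0$. Then
\[ |\Omega|_p\geq\Big|\frac{n!}{(\gamma)_n}\Big|_p\cdot\frac{\rho_p\,e^{(n+1)g_p}}{M_d\,\|P\|}. \]
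\end{lemma}
\begin{proof}
For $\deg u\leq d$ we have $|\int u\,d\mu|_p\leq M_d\|u\|$. The Gauss norm is multiplicative, so $\|L\|=\|P\|\rho_p^{-1}e^{-g_p}$. Apply Lemma~\ref{lemma:identity} with $R=1$ if $g_p=0$, and with $R=(t-z_p)^n$ if $g_p>0$.
\end{proof}

Below we abbreviate
\[ \ell_p=\lfloor\log_p(3n+1)\rfloor. \]

\subsection{The places $\infty$, $2$ and $3$}
\begin{lemma}\label{lemma:infinity}
We have $\langle\log|\Omega|\rangle_{\infty}\geq-h-\frac12\log n+1.11$.
\end{lemma}
\begin{proof}
Fix a real embedding and let $\lambda=\int L\,d\mu/P'(x)$. Lemma~\ref{lemma:identity} with $R=L$ shows that $\lambda=\int(L/P'(x))^2d\mu$. Hence $0<\lambda\leq 1/\gamma$ by Cauchy--Schwarz. Using Lemma~\ref{lemma:identity} again we find
\[ \frac{\Omega^2}{x(1-x)}=\frac{n!\,(\alpha+1)_n}{\lambda\,(\gamma)_n(\beta+1)_n}\geq\frac{\alpha+1}{\beta+1}\prod_{i=2}^n\frac{i(i+\alpha)}{(i+\beta)(i+\alpha+\beta)}\geq\frac{4}{9n}. \]
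In the last step we used that the $i$-th factor is at least $\big(\frac{i-1/3}{i+1/6}\big)^2\geq\frac{i-1}{i}$. The claim follows from Lemma~\ref{lemma:height}, since $\frac12\log(\frac49\cdot 12\sqrt3)>1.11$.
\end{proof}

\begin{lemma}\label{lemma:23}
For all embeddings we have
\begin{align*}
\log|\Omega|_2&\geq(n+1)g_2-n\log 4-(\ell_2+1)\log 2,\\
\log|\Omega|_3&\geq(n+1)g_3-(\ell_3+\tfrac32)\log 3.
\end{align*}
\end{lemma}
\begin{proof}
Let $\sigma=\alpha+1$ if $p=2$ and $\sigma=\beta+1$ if $p=3$, so that $\sigma\in\BZ_p$. Put
\[ u_i=v_p((\sigma)_i)-\frac{i}{p-1}. \]
We claim that $u_i-u_{i'}\leq\ell_p+1$ for $i\leq n$ and $i'\leq 2n-1$. If $i>i'$, then $(\sigma)_i/(\sigma)_{i'}$ is a product of $i-i'$ consecutive terms with numerators at most $3n+1$. At most $(i-i')/p^e+1$ of them are divisible by $p^e$, and none if $e>\ell_p$. Hence $u_i-u_{i'}\leq\ell_p$. If $i<i'$, then $(\sigma)_{i'}/(\sigma)_i$ is divisible by $(i'-i)!$. By Legendre's formula, $u_i-u_{i'}$ is then at most the number of digits of $i'-i$ in base $p$. This proves the claim.

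Every element of $\gamma+\BZ$ has valuation $-1$. So \eqref{P}, \eqref{at1} and \eqref{moments} give
\[ M_{2n-1}=\max_{i'\leq 2n-1}p^{-u_{i'}-1},\qquad \|P\|\leq|P(z_p)|_p\max_{i\leq n}p^{u_i}, \]
and therefore $M_{2n-1}\|P\|\leq p^{\ell_p}|P(z_p)|_p$. Moreover $v_p(n!/(\gamma)_n)=v_p(n!)+n$. For $p=2$ this is at most $2n-1$, and $P(0)=1$. For $p=3$ it is at most $v_3((\beta+1)_n)+n=v_3(P(1))$. Both estimates now follow from Lemma~\ref{lemma:basic}.
\end{proof}

\subsection{The primes $p\geq 5$}
Fix a prime $p\geq 5$ and an embedding, and let $d$ be as in Lemma~\ref{lemma:basic}. We let $q$ run over the powers $p,p^2,\ldots$. For $y\in\BZ_p$ let $[y]\in\{0,\ldots,q-1\}$ be its residue modulo $q$, and put
\[ r=[n],\qquad a=[-\alpha-1],\qquad b=[-\gamma]. \]
We write $\one(\cdot)$ for the indicator of a condition. The number of factors of $(y)_i$ which are divisible by $q$ is $\lfloor i/q\rfloor+\one([i]>[-y])$. Hence
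\begin{align*}
v_p(c_i)&=\sum_q\Big(\one([i]>r)+\one([i]>[b-r])-\one([i]>a)\Big),\\
v_p\Big(\int t^i\,d\mu\Big)&=\sum_q\Big(\one([i]>a)-\one([i]\geq b)\Big),\\
v_p\big((\gamma)_n/n!\big)&=\sum_q\one(r>b).
\end{align*}
Inserting this into Lemma~\ref{lemma:basic} gives
\begin{equation}\label{levels}
\log|\Omega|_p\geq(n+1)g_p-\sum_qe_q\log p,
\end{equation}
where
\[ e_q=\one\big(a<\min(r,[b-r])\big)+\one\big(b\leq\min(a,d)\big)-\one(r>b). \]

For $q>100$ there are only two possibilities for the pair $(a,b)$:
\[ \text{(I)}\quad \alpha+1+a=\frac{q}{3},\ \ \gamma+b=\frac{5q}{6};\qquad\qquad \text{(II)}\quad \alpha+1+a=\frac{2q}{3},\ \ \gamma+b=\frac{q}{6}. \]
Indeed, $3(\alpha+1+a)$ and $6(\gamma+b)$ are positive multiples of $q$. The first is prime to $3$ and less than $4q$. The second is prime to $6$, less than $7q$, and congruent to twice the first modulo $3$.

\begin{lemma}\label{lemma:general}
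We have $e_q\leq 1$ for all $q$. If $q>3n+1$ and $e_q=1$, then $g_p>0$ and $6n<q\leq 12n+5$. In particular,
\[ \log|\Omega|_p\geq(n+1-m)g_p-\ell_p\log p. \]
\end{lemma}
\begin{proof}
If the first two terms of $e_q$ are both equal to $1$, then $b\leq a<r$. Hence $e_q\leq 1$.

Let $q>3n+1$. Then $r=n$, and $a\geq(q-4)/3>n-1$. So the first term of $e_q$ vanishes, and $e_q=1$ means that $n\leq b\leq\min(a,d)$. This forces $d=2n-1$ and type (II). Thus $g_p>0$, and $q=6b+s$ lies in the stated range. That range contains at most one power of $p$, so the last claim follows from \eqref{levels} and \eqref{gap}.
\end{proof}

Summed over all primes, the error $\ell_p\log p$ would be too large. We now show that for $p>n/2$ it only occurs when $x$ is close to one of two fixed rational numbers.

\begin{prop}\label{prop:large}
For $p>n/2$ we have
\[ \log|\Omega|_p\geq(n+1-m)g_p-mf_p-\eta_p\log p, \]
where $\eta_p\in\{0,1\}$, and $\eta_p=1$ only in the following cases:
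\begin{enumerate}[itemsep=0pt]
\item[(A)] $6n/7<p\leq n$ and $|7x-4|_p\leq 1/p$,
\item[(B)] $p\leq n$ and $|11x-8|_p\leq 1/p$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $p^2>12n+5$, only $q=p$ plays a role, and \eqref{levels} gives $\log|\Omega|_p\geq(n+1)g_p-\log p$. If $e_p\leq 0$, $g_p>0$ or $f_p>0$, then we can take $\eta_p=0$ by \eqref{levels} and \eqref{gap}. Hence assume that $e_p=1$ and that $x$ reduces to a root $\xi\neq 0,1$ of $\overline{P}$. If this root is simple, then $|\Omega|_p=\|P\|/|P(1)|_p\geq 1$, and again we can take $\eta_p=0$.

Assume that $\xi$ is a multiple root. We show that (A) or (B) holds. By Lemma~\ref{lemma:multiplicity} we have $p\leq n$, so $n=p+r$, and
\begin{equation}\label{cluster}
\overline{P}=(t^p-\xi^p)\,V(t),\qquad \deg V\leq r<p.
\end{equation}

{\em Step 1: The residue of $x$.} In type (I) the second term of $e_p$ vanishes. So $e_p=1$ says that $r\leq b$ and $a<\min(r,b-r)$. In this case we put $i=a+1$, and find $v_p(c_i)=-1$. In type (II) the first term of $e_p$ vanishes, because $r+[b-r]\leq b+p\leq 2a$. So $\|P\|=1$, and $e_p=1$ gives $r\leq b<p/6$, whence $p>6n/7$. In this case we put $i=0$. In both types we have
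\[ |c_i|_p=\|P\|,\qquad i\leq r,\qquad r+i\leq b. \]
Comparing coefficients in \eqref{cluster} shows that $-\xi^{-p}$ is the reduction of
\[ \frac{c_{i+p}}{c_i}=\frac{(i-n)_p\,(n+\gamma+i)_p}{(i+1)_p\,(\alpha+1+i)_p}. \]
Each of the four products has exactly one factor divisible by $p$, and its other factors multiply to $-1$ modulo $p$. The divisible factors are $-p$, $11p/6$, $p$, $4p/3$ in type (I), and $-p$, $7p/6$, $p$, $2p/3$ in type (II). Hence $\xi$ is the reduction of
\[ x_0=8/11\ \text{ in type (I)},\qquad x_0=4/7\ \text{ in type (II)}. \]

{\em Step 2: The distance to $x_0$.} By \eqref{at1} we have
\[ v_p(P(1))=\one\big(r>\tfrac{p}{2}-\beta-1\big)-\one(r>a). \]
The first term vanishes, since $r<b-a=\frac p2-\beta$ in type (I) and $r<p/6$ in type (II). So $|P(1)|_p=|c_i|_p$ in both types. The bound $|\Omega|_p\geq 1/p$ therefore says that $v_p(P'(x)/c_i)\leq 1$. Write
\[ P(t)/c_i=\sum_{\nu}d_{\nu}(t-x_0)^{\nu},\qquad d_{\nu}\in\BZ_p. \]
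By \eqref{cluster} we have $p\mid d_{\nu}$ for $\nu<p$. We may assume $x\neq x_0$. Let $w=v_p(x-x_0)$. Then $w\geq 1/m$, and so $(p-1)w>1$. In the expansion of $P'(x)/c_i$ all terms with $\nu\geq 2$ have valuation $>1$. This forces $v_p(d_1)=1$. In the equation $P(x)/c_i=0$ all terms with $\nu\geq 2$ have valuation $>1+w$. Hence $v_p(d_0)=1+w$. It follows that $w$ is an integer, so $w\geq 1$ as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
We first bound the contribution of the cases (A) and (B). Let $y=7x-4$ and assume $y\neq 0$. We have
\[ |y|_{\infty}\leq 4,\qquad |y|_2\leq\tfrac14e^{g_2},\qquad |y|_3\leq\tfrac13e^{g_3},\qquad |y|_p\leq e^{g_p}\ \ (p\geq 5). \]
The product formula gives
\[ \sum_{5\leq p<\infty}\big\langle\log^{+}|y|_p^{-1}\big\rangle_p\leq h-\log 3. \]
For $y=11x-8$ the same estimates hold with $|y|_{\infty}\leq 8$, and we obtain the bound $h-\log(3/2)$. Hence for $x\notin\{4/7,\,8/11\}$ we have
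\begin{equation}\label{exceptional}
\sum_{p>n/2}\langle\eta_p\rangle_p\log p\leq 2h-1.5.
\end{equation}

Now apply the product formula to $\Omega$. We use Lemmas~\ref{lemma:infinity} and~\ref{lemma:23} at $\infty,2,3$, Lemma~\ref{lemma:general} for $5\leq p\leq n/2$, and Proposition~\ref{prop:large} with \eqref{exceptional} for $p>n/2$. Since $1.11+1.5>\log 2+\frac32\log 3$, the result is
\begin{equation}\label{main inequality}
(n-m-2)h-mf\ \leq\ n\log 4+\sum_{p\leq n/2}\ell_p\log p+\tfrac12\log n.
\end{equation}
The sum on the right is at most $\theta(n/2)+\psi(3n+1)-\theta(3n+1)$. By \eqref{RS}, the right hand side is therefore at most
\[ 1.895\,n+E(n),\qquad E(n):=1.4262\sqrt{3n+1}+\tfrac12\log n. \]
On the left we have $n-m-2\geq 0.9n+9\geq 2m$. By Lemma~\ref{lemma:height}, the left hand side is at least $2.21(0.9n+9)$. We conclude that
\[ 0.094\,n+19.89\leq E(n). \]
However, $E$ is concave with $E(200)<37.7$ and $E'(200)<0.09$, so that
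\begin{equation}\label{E}
E(n)<0.094\,n+19.89\qquad\text{for all }n\geq 200.
\end{equation}
This is a contradiction.

It remains to treat the two rational values. Here $m=1$ and $f=0$.

If $x=4/7$, then $h=\log(7\sqrt3)>2.495$. By \eqref{RS}, case (A) contributes at most $\theta(n)-\theta(6n/7)<0.33n$. So \eqref{main inequality} holds after adding $0.33n$ to its right hand side. We get $2.495(n-3)\leq 2.225n+E(n)$, which contradicts \eqref{E}.

If $x=8/11$, then $h=\log(11\sqrt3)>2.94$. Case (B) contributes at most $\theta(n)-\theta(n/2)$, which amounts to replacing $\theta(n/2)$ by $\theta(n)$ above. We get $2.94(n-3)\leq 2.41n+E(n)$, which again contradicts \eqref{E}. \qed

\section{The Galois group}\label{sec:galois}
Let $G\subset S_n$ be the Galois group of $P$. In this section $n\geq 1$ is arbitrary.

\subsection{Cycles}
\begin{lemma}\label{lemma:cycle}
Let $1\leq c\leq n$ and assume that $p=k+1-6c$ is prime. Then $P$ has $c$ roots of $p$-adic valuation $-1/c$, and $G$ contains a $c$-cycle.
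\end{lemma}
\begin{proof}
Let $l=n-c$, so that $p=6(n+\gamma+l)>6n$. The numbers $n!$, $(\alpha+1)_n$ and $(\beta+1)_n$ are $p$-adic units. Hence $v_p(c_i)=0$ for $i\leq l$ and $v_p(c_i)=1$ for $i>l$. By the Newton polygon, $l$ roots are units and $c$ roots have valuation $-1/c$.

The reduction $\overline{P}$ has degree $l<p$ and does not vanish at $0$ or $1$. It is separable by Lemma~\ref{lemma:multiplicity}. So the unit roots lie in the maximal unramified extension $\BQ_p^{\mathrm{nr}}$. The other $c$ roots are conjugate over $\BQ_p^{\mathrm{nr}}$, and each generates an extension of degree $c$. Since $p\nmid c$, this extension is cyclic. A generator of its Galois group acts as a $c$-cycle.
\end{proof}

\subsection{Irreducibility}
\begin{prop}\label{prop:irreducible}
The polynomial $P$ is irreducible over $\BQ$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:MO} we can assume $n\geq 200$. Let $X=6n+s$. We claim that there is a prime $p\equiv s\pmod 6$ with
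\[ X\leq p\leq 1.1X-68. \]
For $X\leq 9000$, take the first entry $\geq X$ of the appropriate list in Section~\ref{app:chain}. For $X>9000$, apply \eqref{RR} with $N=3$ at the two endpoints. The main terms differ by $0.05X-34$, and each of the two errors is at most $\max(2.174\sqrt{X},\,0.0132X)<0.025X-17$. This proves the claim.

Write $p=X+6l$. Then $0\leq l\leq\frac{n}{10}-11$, and $G$ contains an $(n-l)$-cycle by Lemma~\ref{lemma:cycle}. So $P$ has an irreducible factor of degree at least $n-l$. Any further factor would have degree at most $l$, and this is excluded by Theorem~\ref{thm:small}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:irreducible} the group $G$ is transitive, which settles $n\leq 2$. For $n\geq 3$ we check the conditions of Lemma~\ref{lemma:group}.

\medskip
{\em The case $n\geq 950$.} Let $I=(6n+23,\,9n]$. Every prime $p\in I$ with $p\equiv s\pmod 3$ gives a cycle of length $c=(k+1-p)/6$, and $n/2<c\leq n-3$. For $N$ and $a$ as in \eqref{RR} we have
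\begin{equation}\label{interval}
\Big|\sum_{p\in I,\ p\equiv a\ (N)}\log p-\frac{3n-23}{\varphi(N)}\Big|\leq 0.367\,n<\frac{3n-23}{8}.
\end{equation}
In particular, $I$ contains a prime $p\equiv s\pmod{12}$. Its cycle has even length, so (b) and (c) hold.

For (a) it suffices to find, for every prime $\ell\mid n$, one of these cycles with $\ell\nmid c$. Suppose there is none. Then every prime $p\in I$ with $p\equiv s\pmod 3$ satisfies $p\equiv s\pmod{6\ell}$. For $\ell=2,3,5,7,11$ this contradicts \eqref{interval}: compare $N=3$ with $N=12,9,15,21,33$ respectively, where $\varphi(N)\geq 4$.

Let $\ell\geq 13$. By \eqref{interval} there are at least $1.1n/\log(9n)$ primes in question. But the number of primes in $I$ which lie in one class modulo $6\ell$ is at most $\frac12\sqrt{n}+1$ if $\ell\geq\sqrt n$, and at most $n/(2\log(n/4))$ by Brun--Titchmarsh if $\ell<\sqrt n$. Both bounds are smaller than $1.1n/\log(9n)$. Hence (a) holds.

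\medskip
{\em The case $17\leq n<950$.} By Section~\ref{app:pairs} there is a $c$ with $n/2<c\leq n-2$ such that $G$ contains both a $c$-cycle and a $(c-1)$-cycle. This gives (b) and (c). Let $1<d\leq n/2$. Then $d<c$, and if $d$ divides $c$, then $d<c-1$ and $d\nmid c-1$. This gives (a).

\medskip
{\em The case $3\leq n\leq 16$.} The cycles listed in Section~\ref{app:small} satisfy (a), (b) and (c), except in five weights. For these we use that the denominator of the valuation of a root divides $|G|$.
\begin{itemize}[itemsep=0pt]
\item $k=36$, $n=3$. The $5$-adic valuations of the $c_i$ are $0,0,1,1$. The Newton polygon has a slope $1/2$, so $6$ divides $|G|$.
\item $k=46$, $n=3$. We have $P(8u)=1-87u+1740u^2-9512u^3$. Modulo $5$ this equals $-2(u+1)(u^2-u+2)$, and the quadratic factor is irreducible. So $G$ contains a transposition.
\item $k=52$, $n=4$. The $3$-adic valuations of the coefficients of the sum in \eqref{at1} are $0,-1,-2,-4,-5$. There is a slope $-4/3$, so $12$ divides $|G|$. The prime $41$ gives a transposition.
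\item $k=66$, $n=5$. The $7$-adic valuations of the $c_i$ are $0,0,0,2,2,1$, with a slope $1/3$. The prime $43$ gives a $4$-cycle. So $60$ divides $|G|$ and $G\neq A_5$.
\item $k=78$, $n=6$. The $7$-adic valuations of the $c_i$ are $0,0,2,2,2,1,1$, with a slope $1/5$. So $G$ contains a $5$-cycle. The prime $67$ gives a transposition, and Lemma~\ref{lemma:group} applies.
\end{itemize}
In each case $G=S_n$. \qed

\subsection{Proof of Corollary~\ref{cor:zeros}}
Lemma~\ref{lemma:cycle} applies in every weight with some $c$. This was seen above, except for $n\leq 2$ and $k\in\{36,46\}$, where $c=n$ works. So one root of $\Ft_k$ is not an algebraic integer, and by irreducibility none of them is. Hence a non-elliptic zero $\tau$ of $F_k$ is not imaginary quadratic. Since $j(\tau)$ is algebraic, Schneider's theorem shows that $\tau$ is transcendental.

If $F_k$ and $F_{k'}$ share a non-elliptic zero, then $\Ft_k=\Ft_{k'}$ by irreducibility. So the two polynomials $P$ have the same degree $n$ and the same coefficient $c_1$. For $s=1,5,7,11$ the number $-8c_1/n$ equals $12n+2$, $6n+5$, $12n+14$, $6n+11$. These are distinct, so $k=k'$. \qed

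\appendix
\section{Tables}
\subsection{Primes for Proposition~\ref{prop:irreducible}}\label{app:chain}
In each list the first entry is at most $1.1\cdot 1201-68$, and consecutive entries $p<p'$ satisfy $p'\leq 1.1(p+6)-68$.

\medskip\noindent
{\em Primes $\equiv 1\pmod 6$:} 1249, 1303, 1327, 1381, 1453, 1531, 1621, 1699, 1801, 1879, 1999, 2137, 2287, 2437, 2617, 2803, 3019, 3259, 3517, 3793, 4099, 4447, 4813, 5227, 5683, 6163, 6709, 7309, 7963, 8689, 9001.

\medskip\noindent
{\em Primes $\equiv 5\pmod 6$:} 1229, 1289, 1319, 1373, 1439, 1511, 1583, 1667, 1733, 1823, 1931, 2039, 2153, 2297, 2459, 2633, 2819, 3023, 3257, 3491, 3767, 4079, 4421, 4799, 5189, 5639, 6131, 6659, 7253, 7907, 8627, 9011.

\subsection{Cycles for $17\leq n<950$}\label{app:pairs}
For each $p$ below, both $p$ and $p+6$ are prime. Let $N=\lfloor p/6\rfloor$. If $2N/3<n\leq N-3$, then $c=(k+1-p)/6$ satisfies $n/2<c\leq n-2$, and Lemma~\ref{lemma:cycle} gives cycles of lengths $c$ and $c-1$. For each list these ranges cover all $17\leq n<950$.

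\medskip\noindent
{\em For $s\in\{1,7\}$:} 151, 193, 223, 307, 433, 613, 877, 1291, 1873, 2713, 4021, 5851.

\medskip\noindent
{\em For $s\in\{5,11\}$:} 131, 173, 233, 311, 443, 641, 881, 1283, 1901, 2693, 4013, 5981.

\subsection{Cycles for $3\leq n\leq 16$}\label{app:small}
Each entry lists values of $c$ for which $12n+s-6c$ is prime. The stars mark the five weights that were treated separately.
\begin{center}
\small
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{c|cccccccccccccc}
$n$ & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11 & 12 & 13 & 14 & 15 & 16\\ \hline
$s=1$ & $\ast$ & 2,3 & 3,4 & 2,5 & 2 & 4,5 & 2,5 & 2,7 & 4 & 6,7 & 8 & 2,11 & 4,7 & 2,9\\
$s=5$ & 2 & $\ast$ & 2 & 3,4 & 3,6 & 2,5 & 4 & 2,7 & 4 & 2,7 & 2 & 4,11 & 8 & 4,11\\
$s=7$ & 2 & 2,3 & $\ast$ & $\ast$ & 2 & 4,5 & 2,7 & 4,9 & 2 & 2,7 & 2 & 2,11 & 8 & 6,15\\
$s=11$ & $\ast$ & 2,3 & 2 & 2,5 & 2 & 3,6 & 2,5 & 4,7 & 2 & 4,7 & 6 & 2,11 & 2,7 & 2,9
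\end{tabular}
\end{center}

\end{document}
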